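\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Flow lines and the Hecke correspondence]{Flow lines and the Hecke correspondence for quivers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the norm-square of the moment map on the representations of a quiver, Wilkin proved that the complex group action identifies the unstable set of a critical point with its negative slice, and that pairs of critical points joined by flow lines give Nakajima's Hecke correspondence. We give a short proof of these theorems for all finite quivers with relations. The gradient flow is lifted to an autonomous differential equation on the product of the group with a vector space, and the required group elements are read off from the unstable manifold of a stationary point of the lift.
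\end{abstract}

\maketitle

\section{Introduction}

The norm-square of a moment map gives a dynamical description of geometric invariant theory. Its zeros recover the GIT quotient \cite{KN,King}, and Kirwan \cite{Kirwan} showed that on a smooth projective variety its downwards gradient flow recovers the stratification by instability type. For representations of a quiver, Harada and Wilkin \cite{HW} identified the limit of this flow with the graded object of a filtration of the initial condition.

The upwards flow was analysed by Wilkin in \cite{W}. He determined which orbits contain a flow line leaving a given critical point, and deduced that the Hecke correspondence of \cite{Nak94,Nak98} is a correspondence of flow lines. This interpretation is the starting point of \cite{Wconv}, and an analogue for Higgs bundles appears in \cite{WHiggs}. The goal of this paper is to give a much shorter proof of the three main theorems of \cite{W}.

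We summarise the setting, leaving the details to Section \ref{sec:background}. Let $E=\Rep(Q,{\bf v})$ be the space of representations of a finite quiver, acted on by the complex reductive group $G$ with maximal compact subgroup $K$. Let $Z\subset E$ be any closed $G$-invariant subset, for example the set of representations satisfying some relations. The downwards gradient flow $\phi_t$ of $f=\|\mu-\alpha\|^2$ preserves $Z$. The \emph{unstable set} $W_x^-$ of a critical point $x\in Z$ consists of the $y\in Z$ with $\phi_t(y)\to x$ as $t\to-\infty$. The \emph{negative slice} $S_x^-$ consists of the vectors $z$ in the negative eigenspace of the Hessian such that $x+z\in Z$. Over a critical set $C\subset Z$ these form the spaces
\[
W_C^-=\bigcup_{x\in C}W_x^-,\qquad S_C^-=\{(x,z): x\in C,\ z\in S_x^-\}.
\]

\begin{theorem}[{\cite[Thm.~1.1]{W}}]\label{thm:slice}
There is a $K$-equivariant homeomorphism $\psi:S_C^-\to W_C^-$ such that $\psi(x,0)=x$ and $\psi(x,z)\in W_x^-\cap G\cdot(x+z)$.
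\end{theorem}

The statement in \cite{W} concerns neighbourhoods of $C$, and follows by restriction. Next, a critical point splits as $x=x_1\oplus\cdots\oplus x_n$, where the summands are polystable and have strictly increasing slopes.

\begin{theorem}[{\cite[Thm.~1.2]{W}}]\label{thm:filtration}
The orbit of $y\in Z$ meets $W_x^-$ if and only if $y$ has a filtration $0=y_0\subset y_1\subset\cdots\subset y_n=y$ with $y_j/y_{j-1}\cong x_j$ for all $j$.
\end{theorem}

Now suppose that ${\bf v}$ has dimension one at a vertex $\infty$, and let $\alpha$ define Nakajima's stability condition (see Section \ref{subsec:hecke}). Each critical point $x$ is then the sum of a stable representation $q(x)$ which is nonzero at $\infty$ and a semisimple representation which vanishes there. Let $C_{\bf d}$ be the set of critical points in $Z$ with $\dim q(x)={\bf d}$, and let $\mathcal M({\bf d})$ be the set of isomorphism classes $[q(x)]$ with $x\in C_{\bf d}$. When $Z$ is defined by relations, this is the moduli space of all stable representations of dimension ${\bf d}$ satisfying them. For a vertex $k\neq\infty$ with coordinate vector ${\bf e}_k$, the \emph{Hecke correspondence} is
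\[
\mathcal B_k({\bf d})=\{([s],[s'])\in\mathcal M({\bf d}-{\bf e}_k)\times\mathcal M({\bf d}) : s\text{ embeds in }s'\}.
\]
The main theorem of \cite{W} is the following.

\begin{theorem}[{\cite[Thm.~1.3]{W}}]\label{thm:hecke}
The Hecke correspondence $\mathcal B_k({\bf d})$ is the set of pairs $([q(x_u)],[q(x_\ell)])$ such that $x_u\in C_{{\bf d}-{\bf e}_k}$ and $x_\ell\in C_{\bf d}$ are joined by a flow line in $Z$.
\end{theorem}

The difficulty in these theorems is to construct a flow line which leaves $x$ and lies in a prescribed orbit. The usual parametrisation of the unstable manifold of $x$ says nothing about orbits. Wilkin therefore adapts the scattering method of \cite{Nelson,Hubbard}. He modifies the flow so that it is generated by a parabolic subgroup, compares it with a linear flow in both time directions using distance-decreasing estimates on $G/K$, and proves surjectivity with the Borsuk--Ulam theorem. The Hecke correspondence is then extracted from long exact sequences.

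We keep Wilkin's idea of comparing the gradient flow with the linear flow through a curve in $G$. Indeed, our equation \eqref{eqn:lift} is his evolution equation for that curve \cite[Sec.~4.1.3]{W}, without the modifying term. The new observation is that, coupled to the linear flow, this equation is an autonomous system with a stationary point whose linearisation has no expanding direction along $G$. Its strong unstable manifold is therefore the graph of a map \emph{into $G$}, and this map supplies the required group elements. None of the machinery of the previous paragraph is needed.

We use no result of \cite{W}. The external inputs are the classical unstable manifold theorem, whose proof we recall, and the descriptions of the critical points and of the downwards limit from \cite{King,HW}, which \cite{W} also uses.

\subsection{Organisation of the paper}
Section \ref{sec:background} fixes notation and states the known results. Section \ref{sec:local} constructs the lifted flow and proves exponential convergence of the upwards flow. The three theorems are proved in Section \ref{sec:flow-lines}. Apart from the background, the proof of Theorem \ref{thm:hecke} consists only of Sections \ref{subsec:lift} and \ref{subsec:hecke}.

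\section{Background results}\label{sec:background}

This section collects the standard facts that we need. Until the end of the proof of Theorem \ref{thm:slice} we take $Z=E$.

\subsection{Quivers and the moment map}

Fix a Hermitian space $V_i$ of dimension $v_i$ at each vertex $i$ of $Q$, and put
\[
E=\bigoplus_{\text{edges }a}\Hom(V_{t(a)},V_{h(a)}),\qquad G=\prod_i\mathrm{GL}(V_i),\qquad K=\prod_i\mathrm U(V_i).
\]
The group $G$ is an open subset of its Lie algebra $\fg=\bigoplus_i\End(V_i)=\fk\oplus i\fk$. Regarding all matrices as endomorphisms of $\bigoplus_iV_i$, the actions of $G$ and $\fg$ on $E$ are $g\cdot y=(gy_ag^{-1})_a$ and $[u,y]=([u,y_a])_a$. We use the real inner products on $E$ and $\fg$ given by $\operatorname{Re}\tr(AB^*)$. If $u$ is Hermitian then $\ad u$ is self-adjoint on $E$.

A stability parameter is a collection of integers $\alpha_i$ with $\sum_i\alpha_iv_i=0$. The \emph{slope} of a nonzero representation of dimension ${\bf d}$ is $\sum_i\alpha_id_i/\sum_id_i$. A representation is \emph{stable} (resp.\ \emph{semistable}) if its proper nonzero subrepresentations have smaller (resp.\ no larger) slope. It is \emph{polystable} if it is a sum of stable representations of equal slope.

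We regard $\alpha$ as the central Hermitian element $(\alpha_i\,\mathrm{id}_{V_i})_i$, and write the shifted moment map in the Hermitian form
\[
H(y)=\tfrac12\sum_a[y_a,y_a^*]+\alpha\in i\fk,\qquad f(y)=\|H(y)\|^2.
\]
In the notation of \cite{W}, $H$ is $i(\mu-\alpha)$. It is $K$-equivariant, and for $u\in i\fk$ and $w\in E$ it satisfies
\begin{equation}\label{eqn:moment}
\langle H(y),u\rangle=\tfrac12\langle[u,y],y\rangle+\langle\alpha,u\rangle,\qquad
\langle dH_y(w),u\rangle=\langle[u,y],w\rangle.
\end{equation}

\subsection{Critical points and the gradient flow}

By \eqref{eqn:moment}, the downwards gradient flow $\phi_t$ of $\frac12f$ is given by
\begin{equation}\label{eqn:flow}
\dot y=-[H(y),y],
\end{equation}
and $\frac{d}{dt}f(y)=-2\|\dot y\|^2$ along it. Each flow line lies in one $G$-orbit, since $\phi_t(y)=g(t)\cdot y$ where $\dot g=-H(\phi_t(y))g$ and $g(0)=1$.

\begin{theorem}[{\cite[Thms.~1.1 and 1.3]{HW}}]\label{thm:HW}
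The flow $\phi_t(y)$ exists for all $t\geq0$ and converges to a critical point as $t\to\infty$. The limit is isomorphic to the direct sum of the stable Jordan--H\"older factors of the quotients in the Harder--Narasimhan filtration of $y$.
\end{theorem}

Let $x$ be critical and put $\beta=H(x)$, so that $[\beta,x]=0$. The eigenspaces of $\beta$, in increasing order of eigenvalue, give the splitting $x=x_1\oplus\cdots\oplus x_n$. Taking traces shows that the eigenvalue on $x_j$ is its slope, and each $x_j$ is polystable by \cite[Sec.~6]{King}. Let $C_\beta$ be the set of critical points with $H(x)=\beta$. The \emph{critical sets} are the sets $K\cdot C_\beta$.

Let $E^-$ be the sum of the eigenspaces of $\ad\beta$ on $E$ with negative eigenvalue. Then $x+E^-$ consists of the block upper triangular representations with diagonal blocks $x_1,\dots,x_n$. Splitting a filtration at each vertex therefore shows that
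\begin{equation}\label{eqn:filtration}
y\text{ has a filtration as in Theorem \ref{thm:filtration}}\iff y\in G\cdot(x+E^-).
\end{equation}

The negative slice of \cite{W} is, for $Z=E$, the vector space
\[
N_x=E^-\cap[\fg,x]^\perp.
\]
We will see in the proof of Proposition \ref{prop:bijection} that this is the negative eigenspace of the Hessian. Since $[\beta,[u,x]]=[[\beta,u],x]$, the self-adjoint operator $\ad\beta$ preserves $[\fg,x]$, $[\fg,x]^\perp$ and $N_x$. By \eqref{eqn:moment}, $dH_x$ vanishes on $[\fg,x]^\perp$.

\subsection{The strong unstable manifold theorem}

Let $P$ and $F$ be finite-dimensional real vector spaces. Let $X(p,w)\in F$ be smooth near $(p_0,0)\in P\times F$, with $X(p,0)=0$ for all $p$, and put $A=\partial_wX(p_0,0)$. Write $F=F^u\oplus F^{cs}$ for the sums of the generalised eigenspaces of $A$ whose eigenvalues have real part $>0$ and $\leq0$ respectively. Let $\pi$ be the projection onto $F^u$.

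\begin{theorem}\label{thm:ode}
\begin{enumerate}
\item[(a)] There is a $C^1$ map $\sigma:P\times F^u\to F$, defined near $(p_0,0)$, with
\[
\sigma(p,0)=0,\qquad\pi\sigma(p,\xi)=\xi,\qquad\sigma(p_0,\xi)=\xi+o(\|\xi\|),
\]
such that the solution of $\dot w=X(p,w)$ with $w(0)=\sigma(p,\xi)$ tends to zero exponentially as $t\to-\infty$.
\item[(b)] For every $\varepsilon>0$ there is $\delta>0$ with the following property. If two solutions of $\dot w=X(p_0,w)$ satisfy $\|w(t)\|\leq\delta e^{\varepsilon t}$ for all $t\leq0$ and have the same value of $\pi w(0)$, then they coincide.
\end{enumerate}
\end{theorem}

This goes back to Perron; see \cite[Sec.~9.2]{Teschl}. We recall the proof by the implicit function theorem, a method used for maps in \cite{Irwin,Robbin}.

\begin{proof}
We may assume that $\varepsilon$ is smaller than the real parts of the eigenvalues on $F^u$. Let $Y^0$ be the Banach space of continuous paths $(-\infty,0]\to F$ with finite norm $\sup e^{-\varepsilon t}\|w(t)\|$, and let $Y^1$ be the Banach space of $C^1$ paths with $w,\dot w\in Y^0$. Since $X$ is smooth and $X(p,0)=0$, the map
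\[
\Phi:P\times Y^1\to Y^0\times F^u,\qquad\Phi(p,w)=(\dot w-X(p,w),\ \pi w(0))
\]
is defined and $C^1$ near $(p_0,0)$. Its derivative in $w$ at that point has a bounded inverse, which sends $(b,\xi)$ to
\[
w(t)=e^{tA}\xi+\int_0^te^{(t-s)A}\pi b(s)\,ds+\int_{-\infty}^te^{(t-s)A}(1-\pi)b(s)\,ds.
\]
Hence $\Phi(p,w)=(0,\xi)$ has a unique small solution, which is $C^1$ in $(p,\xi)$. Evaluating it at $t=0$ gives (a). A solution of the differential equation which is small in $Y^0$ is also small in $Y^1$, so uniqueness gives (b).
\end{proof}

\section{Local structure of the flow near a critical point}\label{sec:local}

In this section we construct flow lines leaving a critical point in prescribed orbits, and then show that every flow line leaving a critical point does so at an exponential rate.

\subsection{The lifted flow}\label{subsec:lift}

For $x\in C_\beta$, consider the following system for $(g,z)\in G\times E^-$:
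\begin{equation}\label{eqn:lift}
\dot g=gH(x)-H(g\cdot(x+z))\,g,\qquad\dot z=-[\beta,z].
\end{equation}
We write $H(x)$ in place of $\beta$ in the first equation so that $(1,0)$ remains stationary when the parameter $x$ ranges over all of $E$. The second equation gives $z(t)=e^{-t\beta}\cdot z(0)$, which tends to zero exponentially as $t\to-\infty$.

For $x\in C_\beta$, the curve $y=g\cdot(x+z)$ is a gradient flow line, because $[\beta,x]=0$ and so
\[
\dot y=[\dot gg^{-1},y]+g\cdot\dot z
=g\cdot[\beta,x+z]-[H(y),y]-g\cdot[\beta,z]=-[H(y),y].
\]
Solutions of \eqref{eqn:lift} exist for all positive time: $y(t)$ does, and $g$ solves the linear equation $\dot g=g\beta-H(y(t))g$, which preserves invertibility. The linearisation of \eqref{eqn:lift} at $(1,0)$ is the operator on $\fg\oplus E^-$ given by
\begin{equation}\label{eqn:linear}
(u,z)\mapsto(Lu-dH_x(z),\ -[\beta,z]),\qquad Lu:=[u,\beta]-dH_x([u,x]).
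\end{equation}

\begin{lemma}\label{lem:L}
The eigenvalues of the real-linear operator $L$ are real and nonpositive.
\end{lemma}

\begin{proof}
For $u\in\fk$, equivariance of $H$ gives $dH_x([u,x])=[u,\beta]$, so $Lu=0$. For $u\in i\fk$ we have $[u,\beta]\in\fk$, so the operator induced by $L$ on $\fg/\fk\cong i\fk$ is $u\mapsto-dH_x([u,x])$. This is symmetric and negative semidefinite, since $\langle dH_x([u,x]),u'\rangle=\langle[u',x],[u,x]\rangle$ by \eqref{eqn:moment}.
\end{proof}

\begin{proposition}\label{prop:lift}
For each $x\in C_\beta$ and $z\in E^-$ there is a unique solution of \eqref{eqn:lift} such that $z(0)=z$ and $g(t)\to1$ exponentially as $t\to-\infty$. The element $g_x(z):=g(0)$ depends continuously on $(x,z)$. The map $g_x$ is $C^1$ near zero, with $g_x(z)=1+o(\|z\|)$ for $z\in N_x$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:ode} to \eqref{eqn:lift} with $w=(g-1,z)$, parameter $p=x\in E$, and any base point $p_0\in C_\beta$. The operator \eqref{eqn:linear} preserves $\fg\oplus0$, where its eigenvalues are nonpositive by Lemma \ref{lem:L}. On the quotient $E^-$ its eigenvalues are positive. Thus $F^{cs}=\fg\oplus0$, and prescribing $\pi w$ is the same as prescribing $z$.

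Two solutions as in the statement have the same $z(t)$. After a common translation in time they both satisfy the bound in part (b), with $p_0=x$, so they coincide. Part (a) gives existence and the asserted regularity for $(x,z)$ near $(p_0,0)$. For general $z$, take the solution through the small vector $e^{T\beta}\cdot z$, with $T$ large, and follow it forwards for time $T$. This operation is continuous in $(x,z)$.

Finally, $dH_x$ vanishes on $N_x$ and $\ad\beta$ preserves $N_x$. Hence $0\oplus N_x\subset F^u$ when $p_0=x$, and the last assertion follows from $\sigma(p_0,\xi)=\xi+o(\|\xi\|)$.
\end{proof}

Define
\[
\psi_x(z)=g_x(z)\cdot(x+z),\qquad z\in E^-.
\]
By uniqueness, the solution in Proposition \ref{prop:lift} has $g(t)=g_x(z(t))$. Therefore
\begin{equation}\label{eqn:conjugacy}
\phi_t(\psi_x(z))=\psi_x(e^{-t\beta}\cdot z)\qquad\text{for all }t\in\R,
\end{equation}
and the right-hand side tends to $x$ as $t\to-\infty$. Thus $\psi_x(z)\in W_x^-$. Together with \eqref{eqn:filtration}, this proves the following.

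\begin{corollary}\label{cor:existence}
If $y$ has a filtration with successive quotients isomorphic to $x_1,\dots,x_n$, then $G\cdot y$ meets $W_x^-$. \qed
\end{corollary}

\subsection{Exponential convergence of the upwards flow}

Exponential convergence is obtained in \cite{W} from the estimates of \cite[Sec.~10]{Kirwan} and the \L ojasiewicz inequality. We derive it from a one-sided gradient inequality, proved directly by Kirwan's device of diagonalising the moment map \cite[Sec.~3]{Kirwan}.

\begin{lemma}\label{lem:gradient}
For each critical point $x$ there are a ball $B$ centred at $x$ and a constant $c>0$ such that
\[
c^2\,(f(x)-f(y))\leq\|[H(y),y]\|^2\qquad\text{for all }y\in B.
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases of the $V_i$ in which $\beta=H(x)$ is diagonal with nondecreasing entries. Both sides of the inequality are $K$-invariant in $y$, so we may replace $y\in B$ by a translate for which $H(y)$ also has this form. Ordered eigenvalues are continuous, so $H(y)$ is close to $\beta$ if $B$ is small.

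The operators $\ad H(y)$ and $\ad\beta$ are now both diagonal on $E$. For small $B$, each diagonal entry of the first has at least half the absolute value of the corresponding entry of the second. Hence $\|[\beta,y]\|\leq2\|[H(y),y]\|$. Let $\lambda>0$ be a lower bound for the absolute values of the nonzero eigenvalues of $\ad\beta$ on $E$. Using \eqref{eqn:moment} and $[\beta,x]=0$, we obtain
\begin{align*}
f(x)-f(y)&\leq2\langle\beta-H(y),\beta\rangle=-\langle[\beta,y],y\rangle\\
&\leq\lambda^{-1}\|[\beta,y]\|^2\leq4\lambda^{-1}\|[H(y),y]\|^2.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:exponential}
If $y\in W_x^-$ then $\phi_t(y)\to x$ exponentially as $t\to-\infty$. For each critical set $C$, the map $W_C^-\to C$ sending a point to its upwards limit is continuous.
\end{corollary}

\begin{proof}
This is the usual length argument of \L ojasiewicz. Let $x\in C$ and let $y(t)$ be a nonconstant flow line in $W_C^-$. The function $\eta(t)=(f(x)-f(y(t)))^{1/2}$ is positive, and $\eta\dot\eta=\|\dot y\|^2$. While $y(t)\in B$, Lemma \ref{lem:gradient} gives
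\[
\dot\eta\geq c\|\dot y\|\geq c^2\eta.
\]
In particular, an arc of the flow line which lies in $B$ and ends at time $t$ has length at most $\eta(t)/c$. If $y(t)\to x$ as $t\to-\infty$, it follows that $\eta$ decays exponentially and that $\|y(t)-x\|\leq\eta(t)/c$ for $t\ll0$. This proves the first claim.

Now let $y_m\to y$ in $W_C^-$ with $y\in W_x^-$, and let $r>0$ be smaller than the radius of $B$. Choose $t$ so that
\[
\|\phi_t(y)-x\|+c^{-1}\big(f(x)-f(\phi_t(y))\big)^{1/2}<r.
\]
The same inequality holds for $y_m$ when $m$ is large. By the length bound, the upwards flow from $\phi_t(y_m)$ never leaves the ball of radius $r$ about $x$. Its limit therefore lies within $r$ of $x$.
\end{proof}

\section{Flow lines between critical points}\label{sec:flow-lines}

We first show that the maps $\psi_x$ account for the whole unstable set, which gives Theorems \ref{thm:slice} and \ref{thm:filtration}. We then prove Theorem \ref{thm:hecke}.

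\subsection{Identifying the unstable set with the negative slice}

\begin{proposition}\label{prop:bijection}
The map $\psi_x:N_x\to W_x^-$ is a bijection.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:ode}(b) to the gradient flow \eqref{eqn:flow} at $x$. The linearisation, which is minus the Hessian of $\frac12f$, is
\[
Aw=-[\beta,w]-[dH_x(w),x].
\]
Since $A[u,x]=[Lu,x]$, it preserves $[\fg,x]$ and has nonpositive eigenvalues there by Lemma \ref{lem:L}. On $[\fg,x]^\perp$ it equals $-\ad\beta$. Hence $F^u=N_x$. By Proposition \ref{prop:lift} we have $\psi_x(z)=x+z+o(\|z\|)$ on $N_x$, so the $C^1$ map
\[
\theta(z)=\pi(\psi_x(z)-x)
\]
is a diffeomorphism between neighbourhoods of zero in $N_x$. In particular $\psi_x$ is injective near zero in $N_x$, and \eqref{eqn:conjugacy} shows that it is injective on all of $N_x$.

Let $y\in W_x^-$. By Corollary \ref{cor:exponential} we can choose $\varepsilon>0$ such that, for $t\leq0$, we have $\|\phi_t(y)-x\|=O(e^{\varepsilon t})$ and $\|e^{-t\beta}\cdot z\|\leq e^{\varepsilon t}\|z\|$ for all $z\in N_x$. Let $\delta$ be given by Theorem \ref{thm:ode}(b). For large $T$, put
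\[
y'=\phi_{-T}(y),\qquad z=\theta^{-1}(\pi(y'-x)).
\]
Then $\|\phi_t(y')-x\|\leq\delta e^{\varepsilon t}$ for $t\leq0$. Since $z\to0$ as $T\to\infty$, equation \eqref{eqn:conjugacy} also gives
\[
\|\phi_t(\psi_x(z))-x\|\leq2\|z\|e^{\varepsilon t}\leq\delta e^{\varepsilon t}\qquad(t\leq0).
\]
The vectors $y'-x$ and $\psi_x(z)-x$ have the same image under $\pi$, so they are equal. Thus $y=\psi_x(e^{-T\beta}\cdot z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
Let $C=K\cdot C_\beta$ and put $\psi(x,z)=\psi_x(z)$. This is a bijection $S_C^-\to W_C^-$ by Proposition \ref{prop:bijection}. It is $K$-equivariant by the uniqueness in Proposition \ref{prop:lift}. It is continuous over $C_\beta$ by the same proposition, and hence over $C$ because $K$ is compact.

To see that the inverse is continuous, suppose that $y_m=\psi(x_m,z_m)$ converges to $y=\psi(x,z)$. Then $x_m\to x$ by Corollary \ref{cor:exponential}. Since $S_C^-$ is closed in $E\times E$ and $\psi$ is a continuous injection, it suffices to show that $z_m$ is bounded. If it is not, then along a subsequence there are times $t_m\to\infty$ such that $e^{t_mH(x_m)}\cdot z_m$ has norm one and converges to a unit vector $z'\in N_x$. For every fixed $T$, equation \eqref{eqn:conjugacy} and the monotonicity of $f$ give
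\[
f(\psi_x(z'))=\lim_mf(\phi_{-t_m}(y_m))\geq\lim_mf(\phi_{-T}(y_m))=f(\phi_{-T}(y)).
\]
Letting $T\to\infty$ gives $f(\psi_x(z'))\geq f(x)$. This is impossible, because $\psi_x(z')\in W_x^-\setminus\{x\}$.

Finally, let $Z$ be any closed $G$-invariant subset. Since $\psi(x,z)\in G\cdot(x+z)$, we have $\psi(x,z)\in Z$ if and only if $x+z\in Z$. So $\psi$ restricts to the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
One implication is Corollary \ref{cor:existence}. Conversely, Proposition \ref{prop:bijection} gives $W_x^-\subset G\cdot(x+E^-)$, and \eqref{eqn:filtration} applies.
\end{proof}

\subsection{Flow lines and the Hecke correspondence}\label{subsec:hecke}

Suppose that $v_\infty=1$ and write $|{\bf v}|=\sum_iv_i$. Nakajima's stability condition, in the formulation of \cite{CB}, is given by
\[
\alpha_\infty=1-|{\bf v}|,\qquad\alpha_i=1\quad(i\neq\infty).
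\]
Call a representation of dimension ${\bf d}\leq{\bf v}$ \emph{framed} if $d_\infty=1$ and \emph{unframed} if $d_\infty=0$. Nonzero unframed representations have slope $1$. They are therefore semistable, and they are polystable exactly when they are semisimple. A framed representation has slope $1-|{\bf v}|/|{\bf d}|\leq0$, which increases with $|{\bf d}|$. It is therefore stable exactly when it has no nonzero unframed subrepresentation.

Every $y\in E$ has a largest unframed subrepresentation $y^\circ$, and the quotient $q(y)=y/y^\circ$ is stable. Thus $y^\circ\subset y$ is the Harder--Narasimhan filtration, and Theorem \ref{thm:HW} reads
\begin{equation}\label{eqn:limit}
\lim_{t\to\infty}\phi_t(y)\cong q(y)\oplus(\text{semisimplification of }y^\circ).
\end{equation}

By the computation of slopes, the splitting of a critical point is $x=x_1\oplus x_2$, with $x_1\cong q(x)$ stable and framed, and $x_2$ semisimple and unframed (possibly zero). Conversely, every such direct sum of dimension ${\bf v}$ is isomorphic to a critical point, namely its limit \eqref{eqn:limit}.

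Suppose that $Z$ is defined by relations, that is, by linear combinations of paths of length at least two. A stable framed representation satisfying them still does so after adding an unframed summand whose maps are all zero. So $\mathcal M({\bf d})$ is the full moduli space in this case, as claimed in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
Suppose that $y\in Z$ flows up to $x_u=s\oplus x_2$ and down to $x_\ell$, where $s\cong q(x_u)$. Put $s'=q(x_\ell)$. By \eqref{eqn:limit}, $s'$ is a quotient of $y$, so $\Hom(y,s')\neq0$. This condition on $y$ is $G$-invariant. It is also closed, since $\Hom(y,s')$ is the kernel of a linear map depending continuously on $y$. As $x_u\in\overline{G\cdot y}$, there is a nonzero homomorphism $s\oplus x_2\to s'$.

Since $s'$ is stable, a nonzero homomorphism to it has framed image. Our homomorphism therefore vanishes on $x_2$, and its restriction to $s$ is nonzero at $\infty$. The kernel of this restriction is unframed, and hence zero because $s$ is stable. (This is the usual argument for framed representations; compare \cite[Sec.~5]{Nak98}.) Thus $([s],[s'])\in\mathcal B_k({\bf d})$.

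Conversely, let $([s],[s'])\in\mathcal B_k({\bf d})$ with $s\subset s'$. Since $[s']\in\mathcal M({\bf d})$, there is a semisimple unframed representation $w$ such that $y=s'\oplus w$ lies in $Z$. The quotient $y/s=(s'/s)\oplus w$ is unframed, and it is semisimple because $s'/s$ is one-dimensional. Hence there is a critical point $x_u\cong s\oplus y/s$.

Apply Corollary \ref{cor:existence} to the filtration $s\subset y$. It shows that some point of $G\cdot y$ flows up to $x_u$. By \eqref{eqn:limit}, the same point flows down to a critical point $x_\ell\cong s'\oplus w$. The flow line lies in $G\cdot y\subset Z$, and its endpoints lie in $Z$ because $Z$ is closed. Since $q(x_u)\cong s$ and $q(x_\ell)\cong s'$, this is the required flow line.
\end{proof}

\end{document}
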